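\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Sm}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Elementary Uniqueness Theory for Diffusive Photoacoustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper gives a short proof of the theorem of Bal and Uhlmann
  that two internal data determine the diffusion and absorption
  coefficients in photoacoustics. The proof uses only calculus: the
  product rule, the second derivative test, and two integrations by
  parts. It applies to any two illuminations such that the first is
  positive and the second is not a multiple of the first.

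  Together with standard elliptic estimates, the same ingredients give
  their Lipschitz stability estimate with $n+2$ data in place of $2n$,
  where $n$ is the dimension. Complex geometrical optics solutions are
  not used. We also show that a uniform estimate with a loss of one
  derivative fails for $n$ or fewer data.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In photoacoustic tomography, a pulse of light heats a tissue and the
resulting sound is recorded at its surface. Inverting a wave equation
yields the energy absorbed at each point. One then wants to recover
the optical coefficients from these internal data. We are concerned
with this second problem when light obeys a diffusion equation.

The main theorem of Bal and Uhlmann \cite[Theorem 2.1]{BU} says that
two internal data determine both optical coefficients, for an open set
of illuminations. Their proof constructs complex geometrical optics
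(CGO) solutions in weighted Sobolev spaces of high order and
integrates a transport equation along the resulting vector field.

The shortest later proof that we know is that of Bal and Ren
\cite{BR}, as completed in \cite[section 3.1]{B}. There, an integral
identity replaces the characteristics, and the unique continuation
principle, which is quoted, replaces the CGO solutions. One recovers a
weight, then a Schr\"odinger potential, and then the diffusion
coefficient. Besides unique continuation, this route needs strict
positivity of one solution and regularity of solutions up to the
boundary. It allows Lipschitz coefficients. Quantitative versions
leading to H\"older stability are in \cite{ADFV,BCT,Ch}.

The proof given here takes about two pages and quotes no theorem on
elliptic equations. A single pointwise identity comparing two media
replaces the successive reconstructions. The integral identity is
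applied to a compactly supported field, so boundary regularity plays
no role, and positivity comes from an explicit subsolution. The real
difficulty, unique continuation, is settled by one integration by
parts on a spherical shell. We keep the boundary term that is usually
removed by a cutoff, and this term alone gives the conclusion.

Several of the ideas are borrowed. The use of the quotient of two
data, and the plan of combining an integral identity with unique
continuation, come from \cite{BR,B}, where it is already shown that
the illuminations need not be close to CGO traces. Integral identities
of this type go back to Alessandrini \cite{A}. Power weights in unique
continuation go back to Carleman \cite{Ca}, and our computation is a
simple case of the method of energies on spheres; see Kato \cite{Ka}.
For uniqueness, our contribution is the economy of the proof.

The comparison identity also gives the stability theorem of \cite{BU}
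for $2n$ data, once one has solutions whose values and gradients have
full rank at every point. We obtain them by Runge approximation
\cite{Lax,Ma}, a tool used for such purposes in \cite{BU2,AC}. In
\cite{GW,AC}, the number of solutions is lowered by Whitney's
projection argument. We approximate instead on interlaced families of
thin slabs, which gives $n+2$ solutions directly. Families with
disjoint gaps are familiar from Kolmogorov's superposition theorem
\cite{Ko}.

Section \ref{sec:main} states the results and compares them with those
of \cite{BU}. Section \ref{sec:uniq} contains the whole proof of the
main theorem. Stability is treated separately in section
\ref{sec:stab}.

\section{The diffusion model and main results}
\label{sec:main}

Let $X\subset\Rm^n$, $n\geq2$, be bounded, open and connected, with
$C^2$ boundary. The diffusion coefficient $D$ and the absorption
coefficient $\sigma$ are positive functions in $C^2(\bar X)$. An
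illumination $g_j\in C(\pa X)$ produces the solution
$u_j\in C^2(X)\cap C(\bar X)$ of
\begin{equation}
  \label{eq:diff}
  Lu_j:=-\nabla\cdot(D\nabla u_j)+\sigma u_j=0\quad\mbox{in }X,
  \qquad u_j=g_j\quad\mbox{on }\pa X.
\end{equation}
All functions are real-valued. The internal data are
\[
  d=(d_j)_{1\leq j\leq J},\qquad d_j=\sigma u_j,
\]
and the problem is to determine $(D,\sigma)$ from $d$ and
$D_{|\pa X}$. We write $\tilde L$, $\tilde u_j$, $\tilde d$ for the
objects attached to a second pair $(\tilde D,\tilde\sigma)$ and the
same illuminations.

\begin{theorem}
  \label{thm:uniq}
  Let $D,\sigma,\tilde D,\tilde\sigma\in C^2(\bar X)$ be positive,
  with $D=\tilde D$ on $\pa X$. Let $J=2$ and suppose that
  \begin{equation}
    \label{eq:g}
    g_1>0\ \mbox{ on }\pa X,\qquad g_2/g_1\ \mbox{ is not constant}.
  \end{equation}
  Then $d=\tilde d$ implies $(D,\sigma)=(\tilde D,\tilde\sigma)$.
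\end{theorem}

This contains \cite[Theorem 2.1]{BU}. The coefficients there satisfy
$\sqrt D\in H^{\frac n2+k+2+\eps}(X)\subset C^{k+2}(\bar X)$ and
$\sigma\in C^{k+1}(\bar X)$ with $k\geq1$. Positivity is a standing
assumption there as well, since $\sigma/\sqrt D$ is required to lie
between positive constants. Condition \eqref{eq:g} holds for $(1,x_1)$
and is open in the uniform norm. It therefore defines a nonempty open
subset of $(C^{1,\alpha}(\pa X))^2$ for every $\alpha\in(0,1)$, and
this set does not depend on the coefficients.

For stability, we fix $k\geq2$, $\alpha\in(0,1)$ and $M>0$, and set
\[
  \mathcal M=\big\{(D,\sigma)\in (C^{k+1}(\bar X))^2:\
  D,\sigma\geq M^{-1},\ \|D\|_{C^{k+1}}+\|\sigma\|_{C^{k+1}}\leq M\big\}.
\]
Norms are taken over $X$ unless another set is indicated. For suitable
$M$, this class contains that of \cite{BU}, with the lower bounds that
are implicit there written out.

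\begin{theorem}
  \label{thm:stab}
  Let $\pa X$ be of class $C^{k+1}$, $(D,\sigma)\in\mathcal M$ and
  $J\geq n+2$. There are a nonempty open set of
  $g\in(C^{k,\alpha}(\pa X))^J$ and a constant $C$ such that
  \begin{equation}
    \label{eq:stab}
    \|D-\tilde D\|_{C^k}+\|\sigma-\tilde\sigma\|_{C^k}
    \leq C\|d-\tilde d\|_{C^{k+1}}
  \end{equation}
  for all $g$ in this set and all
  $(\tilde D,\tilde\sigma)\in\mathcal M$ with $\tilde D=D$ on $\pa X$.
\end{theorem}

Since $2n\geq n+2$, this contains \cite[Theorem 2.2]{BU}.

The remaining result, \cite[Theorem 2.3]{BU}, asserts for $J=2$,
$k\geq3$ and uniformly convex $X$ that
\begin{equation}
  \label{eq:two}
  \|D-\tilde D\|_{C^{k-1}}+\|\sigma-\tilde\sigma\|_{C^{k-1}}
  \leq C\|d-\tilde d\|_{C^k}
\end{equation}
for an open set of illuminations. If this set and $C$ may depend on
both pairs of coefficients, the assertion follows from Theorem
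\ref{thm:uniq}: for two distinct pairs, $\|d-\tilde d\|_{C^0}$ is
bounded below near any $g$ satisfying \eqref{eq:g}. As a stability
estimate, uniform in $(\tilde D,\tilde\sigma)$, it is false.

\begin{proposition}
  \label{prop:fail}
  Let $X$ be a ball, $D=\sigma=1$, $J\leq n$ and
  $g\in(C^{k,\alpha}(\pa X))^J$. For every $C$, inequality
  \eqref{eq:two} fails for some $(\tilde D,\tilde\sigma)$ equal to
  $(1,1)$ on $\pa X$ and arbitrarily close to $(1,1)$ in
  $C^\infty(\bar X)$.
\end{proposition}

\section{Uniqueness with Two Internal Data}
\label{sec:uniq}

All the algebra comes from the following form of the product rule,
valid for $f,h\in C^2$:
\begin{equation}
  \label{eq:prod}
  fL(fh)=(fLf)\,h-\nabla\cdot(Df^2\nabla h).
\end{equation}
For $f=D^{-1/2}$, this is the Liouville change of variables: $Lu=0$ if
and only if $v=\sqrt D\,u$ solves
\begin{equation}
  \label{eq:sch}
  \Delta v=qv,\qquad q=D^{-1/2}L(D^{-1/2}).
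\end{equation}
We also note that, for $f\in C^2(X)\cap C(\bar X)$,
\begin{equation}
  \label{eq:max}
  Lf\geq0\mbox{ in }X\mbox{ and }f\geq0\mbox{ on }\pa X
  \quad\Longrightarrow\quad f\geq0\mbox{ in }X.
\end{equation}
Indeed, at a negative interior minimum we would have
$Lf=-D\Delta f+\sigma f<0$.

\subsection{Unique continuation}

\begin{lemma}
  \label{lem:ucp}
  Let $\Omega\subset\Rm^n$ be open and connected, let $q\in C(\Omega)$,
  and let $v\in C^2(\Omega)$ solve $\Delta v=qv$. If $v$ vanishes on a
  ball, then $v=0$ in $\Omega$.
\end{lemma}

\begin{proof}
  Suppose that $v=0$ near $x_0$ and let $0<R<\dist(x_0,\pa\Omega)$.
  For $\tau>0$, set
  \[
    h(s,\omega)=e^{-\tau s}\,v(x_0+Re^s\omega),\qquad
    (s,\omega)\in Z=[-T,0]\times\Sm^{n-1},
  \]
  where $T$, independent of $\tau$, is so large that $h=0$ near
  $s=-T$. In these coordinates,
  $|x-x_0|^2\Delta=\pa_s^2+(n-2)\pa_s+\Delta_\omega$. Hence
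  \[
    h_{ss}+(2\tau+n-2)h_s+\tau(\tau+n-2)h+\Delta_\omega h=Qh,
  \]
  where $Q=|x-x_0|^2q$ is bounded on $Z$ and independent of $\tau$.
  Multiply by $2h_s$ and integrate over $Z$:
  \[
    \int_{s=0}\big(h_s^2+\tau(\tau+n-2)h^2-|\nabla_\omega h|^2\big)\,d\omega
    =2\int_Z Qhh_s-2(2\tau+n-2)\int_Z h_s^2 .
  \]
  Since $h=0$ at $s=-T$, we have
  $\|h\|_{L^2(Z)}\leq T\|h_s\|_{L^2(Z)}$. The right-hand side is thus
  nonpositive when $2\tau\geq T\sup_Z|Q|$, and then
  \[
    \tau^2\int_{s=0}h^2\,d\omega\leq\int_{s=0}|\nabla_\omega h|^2\,d\omega .
  \]
  But $h(0,\omega)=v(x_0+R\omega)$ does not depend on $\tau$. Letting
  $\tau\to\infty$, we find that it is zero.

  As $R$ was arbitrary, $v$ vanishes on the ball with center $x_0$ and
  radius $\dist(x_0,\pa\Omega)$. The interior of $\{v=0\}$ is
  therefore closed in $\Omega$, and so equals $\Omega$.
\end{proof}

\subsection{Comparison of two media and uniqueness result}

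We compare the two pairs of coefficients through the ratios
\begin{equation}
  \label{eq:tr}
  t=\frac{\sigma}{\tilde\sigma},\qquad r=\frac{\tilde D\,t^2}{D}.
\end{equation}
The pairs coincide exactly when $r=t=1$.

\begin{lemma}
  \label{lem:id}
  Let $c=t\tilde L(t-1)-\sigma(r-1)$. For every illumination $g_j$,
  \begin{equation}
    \label{eq:id}
    c\,u_j-D\nabla r\cdot\nabla u_j
    =t\tilde L\Big(\frac{d_j-\tilde d_j}{\tilde\sigma}\Big).
  \end{equation}
\end{lemma}

\begin{proof}
  We have $(d_j-\tilde d_j)/\tilde\sigma=tu_j-\tilde u_j$ and
  $\tilde L\tilde u_j=0$. By \eqref{eq:prod} for $\tilde L$ and by
  \eqref{eq:diff}, the right-hand side of \eqref{eq:id} equals
  \[
    (t\tilde Lt)\,u_j-\nabla\cdot(rD\nabla u_j)
    =(t\tilde Lt-r\sigma)\,u_j-D\nabla r\cdot\nabla u_j .
  \]
  Finally, $t\tilde Lt=t\tilde L(t-1)+\sigma$ because
  $\tilde L1=\tilde\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
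  For large $\lambda$, we have
  $Le^{\lambda x_1}=(\sigma-\lambda\pa_1D-\lambda^2D)e^{\lambda x_1}\leq0$.
  Since $g_1>0$, \eqref{eq:max} gives $u_1\geq\eps e^{\lambda x_1}$
  for some $\eps>0$. We may thus define $w=u_2/u_1$.

  Assume $d=\tilde d$. On $\pa X$, we have
  $\sigma g_1=\tilde\sigma g_1$ and $D=\tilde D$, so $t=r=1$ there. In
  $X$, \eqref{eq:id} gives $D\nabla r\cdot\nabla u_j=cu_j$ for
  $j=1,2$. This, and \eqref{eq:prod} with $(f,h)=(u_1,w)$, yield
  respectively
  \begin{equation}
    \label{eq:w}
    \nabla r\cdot\nabla w=0,\qquad \nabla\cdot(Du_1^2\nabla w)=0 .
  \end{equation}

  Suppose that $r(x_0)\neq1$ for some $x_0\in X$. Choose a smooth
  function $\chi\geq0$ on $\Rm$ that vanishes near $1$ and is positive
  at $r(x_0)$. Then $\chi(r)$ has compact support in $X$, and
  \eqref{eq:w} gives
  \[
    0=\int_X\nabla\cdot\big(\chi(r)\,w\,Du_1^2\nabla w\big)\,dx
     =\int_X\chi(r)\,Du_1^2\,|\nabla w|^2\,dx .
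  \]
  So $w$ equals a constant $w_0$ near $x_0$. Lemma \ref{lem:ucp},
  applied to $v=\sqrt D\,(u_2-w_0u_1)$, shows that $u_2=w_0u_1$ in
  $X$. Hence $g_2=w_0g_1$, which contradicts \eqref{eq:g}.

  Thus $r=1$. It follows that $cu_1=0$, that is, $\tilde L(t-1)=0$.
  Applying \eqref{eq:max} for $\tilde L$ to $\pm(t-1)$, we get $t=1$.
\end{proof}

\section{Stability with Several Internal Data}
\label{sec:stab}

In this section $\pa X$ is of class $C^{k+1}$, and we use two standard
facts from \cite[Chapters 6 and 8]{GT}. The first is Schauder's
theorem: for coefficients in $\mathcal M$, the Dirichlet problem for
$L$ with source in $C^{k-2,\alpha}(\bar X)$ and boundary value in
$C^{k,\alpha}(\pa X)$ has a unique solution, which satisfies
\begin{equation}
  \label{eq:schauder}
  \|f\|_{C^{k,\alpha}}\leq C(X,k,\alpha,M)
  \big(\|Lf\|_{C^{k-2,\alpha}}+\|f\|_{C^{k,\alpha}(\pa X)}\big).
\end{equation}
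The second is interior regularity: for positive $C^{k+1}$ coefficients
on an open set, weak solutions of $Lu=0$, or equivalently of
\eqref{eq:sch}, are locally $C^{k,\alpha}$, and their convergence in
$L^2$ implies convergence in $C^1$ on compact subsets.

\subsection{Construction of $n+2$ illuminations}

Extend $D$ and $\sigma$ to positive $C^{k+1}$ functions on $\Rm^n$.
Fix concentric open balls with $\bar X\subset B$ and
$\bar B\subset B'$. In this subsection, a solution means a solution of
\eqref{eq:sch}. We begin with the approximation theorem of Lax and
Malgrange, with its usual proof.

\begin{lemma}
  \label{lem:runge}
  Let $K\subset\bar B$ be compact, with $B'\setminus K$ connected.
  Every solution $v$ in a neighborhood of $K$ is a limit in $L^2(K)$
  of solutions in $B$.
\end{lemma}

\begin{proof}
  The operator $-\Delta+q=D^{-1/2}LD^{-1/2}$ is coercive on
  $H^1_0(B')$. Let $G$ be its inverse, which is symmetric. For
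  $\psi\in C_c^\infty(B'\setminus\bar B)$, the function $G\psi$ is a
  solution in $B$. Let $f\in L^2(K)$, extended by zero, be orthogonal
  to all such $G\psi$. It suffices to show that $f$ is orthogonal to
  $v$.

  By symmetry, $Gf=0$ in $B'\setminus\bar B$. By Lemma \ref{lem:ucp},
  $Gf=0$ in $B'\setminus K$. So $Gf$ is an admissible test function in
  the equation for $v$, and
  $\int fv=\int(\nabla Gf\cdot\nabla v+qv\,Gf)=0$.
\end{proof}

\begin{proposition}
  \label{prop:frame}
  There are solutions $v_1,\dots,v_{n+2}$ in $B$ such that the vectors
  $(v_j(x),\nabla v_j(x))$ span $\Rm^{n+1}$ at every $x\in\bar X$.
\end{proposition}

\begin{proof}
  Let $\ell_1,\dots,\ell_{n+2}$ be the functions $1,x_1,\dots,x_n$ and
  their sum. At each point, any $n+1$ of the vectors
  $(\ell_j,\nabla\ell_j)$ form a basis. By compactness, there is
  $\eta>0$ such that this remains true on $\bar X$ when each vector is
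  moved by less than $2\eta$.

  For $a>0$, let $P_j$ be the union of the hyperplanes $\{x_1=ia\}$
  over the integers $i\equiv j\pmod{n+2}$, and set
  \[
    E_j=\{x\in\bar X:\ \dist(x,P_j)\geq a/2\}.
  \]
  Distinct sets $P_j$ are at distance at least $a$ from each other, so
  every point of $\bar X$ lies in at least $n+1$ of the sets $E_j$. It
  is therefore enough to find $v_j$ with $(v_j,\nabla v_j)$ within
  $2\eta$ of $(\ell_j,\nabla\ell_j)$ on $E_j$.

  Let $\Gamma$ be the fundamental solution of $\Delta$. On each
  component $S$ of $B'\setminus P_j$, consider the equation
  \[
    v(x)=\ell_j(x)+\int_S\Gamma(x-y)\,q(y)\,v(y)\,dy .
  \]
  The volume of $S$ is $O(a)$, and $\Gamma$ and $\nabla\Gamma$ are
  locally integrable. Hence the norm of the integral operator from
  $L^\infty(S)$ to $C^1(\bar S)$ tends to $0$ with $a$, uniformly in
  $S$ and $j$. For $a$ small enough, a Neumann series thus gives a
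  solution $v$ in $B'\setminus P_j$ with $(v,\nabla v)$ within $\eta$
  of $(\ell_j,\nabla\ell_j)$.

  Now let $K=\{x\in\bar B:\dist(x,P_j)\geq a/4\}$. The set
  $B'\setminus K$ is the union of the shell $B'\setminus\bar B$ and of
  convex slices of $B'$. As $n\geq2$, the shell is connected and each
  slice meets it, so $B'\setminus K$ is connected. By Lemma
  \ref{lem:runge}, $v$ is a limit in $L^2(K)$ of solutions in $B$. The
  convergence holds in $C^1$ on $E_j$, which is a compact subset of
  the interior of $K$. A sufficiently close approximation is the
  required $v_j$.
\end{proof}

\subsection{Lipschitz stability}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
  Let $A(x)$ be the $J\times(n+1)$ matrix with rows
  $(u_j,-D\nabla u_j)$. Take first for $g_j$ the trace of
  $D^{-1/2}v_j$ when $j\leq n+2$, and $g_j=0$ otherwise. By
  Proposition \ref{prop:frame}, $A$ has rank $n+1$ on $\bar X$. By
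  \eqref{eq:schauder}, for all $g$ in a small ball around this choice,
  $A$ is bounded in $C^{k-1}$ and $A^TA$ is uniformly positive
  definite. In particular, $\sum g_j^2$ is bounded below on $\pa X$.
  This ball is our open set.

  Let $\delta=\|d-\tilde d\|_{C^{k+1}}$, which we may assume finite.
  The identities \eqref{eq:id} form a linear system for $(c,\nabla r)$
  with matrix $A$, and its right-hand side is bounded by $C\delta$ in
  $C^{k-1}$. Multiplying by $(A^TA)^{-1}A^T$, we get
  \[
    \|c\|_{C^{k-1}}+\|\nabla r\|_{C^{k-1}}\leq C\delta .
  \]
  On $\pa X$, we have $d_j-\tilde d_j=\tilde\sigma(t-1)g_j$ and
  $D=\tilde D$, so that
  \[
    t-1=\frac{\sum_j g_j(d_j-\tilde d_j)}{\tilde\sigma\sum_j g_j^2},
    \qquad r=t^2\qquad\mbox{on }\pa X.
  \]
  Thus $\|t-1\|_{C^{k,\alpha}(\pa X)}\leq C\delta$. Integrating
  $\nabla r$ along the segment to a nearest boundary point, we obtain
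  $\|r-1\|_{C^k}\leq C\delta$. Then
  $\tilde L(t-1)=(c+\sigma(r-1))/t$ is bounded by $C\delta$ in
  $C^{k-1}$, and \eqref{eq:schauder} for $\tilde L$ gives
  $\|t-1\|_{C^k}\leq C\delta$. Estimate \eqref{eq:stab} follows from
  $\sigma-\tilde\sigma=\tilde\sigma(t-1)$ and
  $\tilde D-D=D(r-t^2)/t^2$.
\end{proof}

\subsection{Loss of derivatives with at most $n$ data}

Kuchment and Steinhauer \cite[section 4]{KS} observed that the
linearized problem with two data is not elliptic in the directions
orthogonal to $u_1\nabla u_2-u_2\nabla u_1$. We let $r$ oscillate in
such a direction.

\begin{proof}[Proof of Proposition \ref{prop:fail}]
  Decreasing $\alpha$, we may assume $\alpha<\frac12$. The case $g=0$
  is trivial. Otherwise, after relabeling, $u_1(x_0)\neq0$ for some
  $x_0\in X$, and the quotients $w_j=u_j/u_1$ are smooth near $x_0$.
  Since $w_1=1$ and $J\leq n$, some unit vector $\xi$ is orthogonal to
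  all the $\nabla w_j(x_0)$. Take $\zeta\in C_c^\infty(\Rm^n)$ equal
  to $1$ near $0$ and, for large $N$, set
  \[
    \phi(x)=\zeta\big(\sqrt N(x-x_0)\big)\cos(N\xi\cdot x),\qquad
    F_j=u_1\nabla w_j\cdot\nabla\phi .
  \]
  On the support of $\phi$ we have $\xi\cdot\nabla w_j=O(N^{-1/2})$.
  The Leibniz rule then gives $\|F_j\|_{C^l}=O(N^{l+1/2})$ for every
  integer $l\geq0$. Interpolating between $l=k-2$ and $l=k-1$, we
  obtain the first of the bounds
  \begin{equation}
    \label{eq:osc}
    \|F_j\|_{C^{k-2,\alpha}}=O(N^{k-\frac32+\alpha}),\qquad
    \|\phi\|_{C^{k-1}}\geq c_0N^{k-1},\quad c_0>0 .
  \end{equation}
  The second holds because $\phi=\cos(N\xi\cdot x)$ over more than a
  full period.

  Let $m\in C^\infty(\bar X)$ solve
  $Lm=\phi+u_1^{-1}\nabla u_1\cdot\nabla\phi$ with $m=0$ on $\pa X$.
  For small $\eps>0$, define
  \[
    t=1+\eps m,\qquad r=1+\eps\phi,\qquad
    \tilde\sigma=1/t,\qquad \tilde D=r/t^2 ,
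  \]
  in agreement with \eqref{eq:tr}. Then $(\tilde D,\tilde\sigma)$
  equals $(1,1)$ on $\pa X$ and tends to $(1,1)$ in $C^\infty(\bar X)$
  as $\eps\to0$ with $N$ fixed. Below, the terms $O(\eps^2)$ may
  depend on $N$.

  We have $c=\eps(Lm-\phi)+O(\eps^2)$, so the left-hand side of
  \eqref{eq:id} is $-\eps F_j+O(\eps^2)$ in $C^{k-2,\alpha}$. Since
  $d=\tilde d$ on $\pa X$, \eqref{eq:schauder} and \eqref{eq:osc} give
  \[
    \|d-\tilde d\|_{C^k}\leq C_1\,\eps N^{k-\frac32+\alpha}+O(\eps^2),
  \]
  with $C_1$ independent of $N$. On the other hand,
  $(\tilde D-1)-2(\tilde\sigma-1)=\eps\phi+O(\eps^2)$, so that
  \[
    \|D-\tilde D\|_{C^{k-1}}+\|\sigma-\tilde\sigma\|_{C^{k-1}}
    \geq\tfrac12c_0\,\eps N^{k-1}+O(\eps^2).
  \]
  As $\alpha<\frac12$, inequality \eqref{eq:two} fails once $N$ is
  large and $\eps$ is then taken small enough.
\end{proof}

\end{document}
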